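\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\db}{d_{\rm B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Enc}{E^{\rm nc}}
\renewcommand{\epsilon}{\varepsilon}

\title{Optimal Error Exponents for Mean Estimation \\ with Coded Relayed Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A teacher observes i.i.d.~samples one at a time and communicates over a discrete memoryless channel with a student, who must estimate the mean to within $\epsilon$. Ling, Yang, and Scarlett achieved the error exponent $\min\{S,C\}$, where $S$ is the direct-observation exponent and $C$ is the zero-rate channel exponent. For Bernoulli and sub-Gaussian sources, we give an explicit exponent that is strictly larger whenever $0<C<S$, and we characterize the optimal exponent as a limit of finite-dimensional optimization problems, with a rate of convergence. For the binary symmetric channel, we find the exact value for every $\epsilon$ once the channel is noisy enough, and we give an explicit formula that is accurate to a factor $1+O(\epsilon^{3/2})$ at all noise levels. We also show that a causal teacher can be strictly worse than a non-causal one, even for a Gaussian source and a binary symmetric channel.
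\end{abstract}

\section{Introduction}

We study the following estimation problem, which was introduced by Ling, Yang, and Scarlett \cite{lys}:
\begin{itemize}
\item A \emph{teacher} receives i.i.d.~samples $X_1,\dotsc,X_n$ from an unknown distribution $P_X$ with mean $\theta^*\in[0,1]$.
\item At time $t$, the teacher feeds a symbol $W_t$, computed from $X_1,\dotsc,X_{t-1}$, into a discrete memoryless channel (DMC) $P(z|w)$ with input alphabet $\calW$.
\item A \emph{student} sees the channel outputs $Z_1,\dotsc,Z_n$ and returns an estimate $\hat\theta_n$.
\end{itemize}
Fix $\epsilon\in(0,\frac12)$. A protocol achieves the exponent $E$ over a class of sources if every $P_X$ in the class satisfies\footnote{The definition in \cite{lys} is written with a $\limsup$. The $\liminf$ is needed for any converse, since otherwise the student could cycle through an $\epsilon$-net as $n$ varies.}
\begin{equation}
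\liminf_{n\to\infty}-\frac1n\log\p\big(|\hat\theta_n-\theta^*|>\epsilon\big)\ge E .
\end{equation}
Let $E^*$ be the supremum of the achievable exponents. Let $\Enc\ge E^*$ be the same quantity for a \emph{non-causal} teacher, who sees all $n$ samples before transmitting.

We treat two classes together: the Bernoulli distributions, and the sub-Gaussian distributions with parameter $\sigma^2$, for which $\EE[e^{s(X-\theta^*)}]\le e^{\sigma^2s^2/2}$ for all real $s$. Our converses for the second class use only the distributions $N(\theta,\sigma^2)$, so the results also hold for the Gaussian class. Define
\begin{equation}
I(a,\theta)=\begin{cases}D(a\|\theta)&\text{(Bernoulli)}\\ \frac{(a-\theta)^2}{2\sigma^2}&\text{(sub-Gaussian),}\end{cases}
\qquad
S_r=I\big(\tfrac12,\tfrac12+r\big)=\begin{cases}-\frac12\log(1-4r^2)\\ \frac{r^2}{2\sigma^2},\end{cases}
\end{equation}
where $D$ is the binary KL divergence. Then $S:=S_\epsilon$ is the optimal exponent under direct observation \cite{lys}. With $\db(w,w')=-\log\sum_z\sqrt{P(z|w)P(z|w')}$, the zero-rate exponent of the channel is \cite{sgb}
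\begin{equation}
C=\max_{P_W}\sum_{w,w'}P_W(w)P_W(w')\db(w,w').\label{eq:C}
\end{equation}
We assume throughout that $0<C<\infty$. For the binary symmetric channel (BSC) with crossover probability $p\in(0,\frac12)$, we have $\db(0,1)=2C=D(\frac12\|p)$.

\subsection{Related work}

{\bf Mean estimation through a relay.} The main results of \cite{lys} are
\begin{equation}
\min\{S,C\}\le E^*\le\Enc\le\min\big\{S,E^{\rm chan}_{\lceil1/(2\epsilon)\rceil}\big\},\label{eq:lys}
\end{equation}
where $E^{\rm chan}_M$ is the optimal exponent for sending one of $M$ messages. This settles the case $S\le C$. For the BSC, the two channel terms differ by a factor $1+2\epsilon+O(\epsilon^2)$, and by a factor of two when $\epsilon\ge\frac14$. Uncoded forwarding, also analyzed in \cite{lys}, can exceed $C$ for large $\epsilon$, but it stays strictly below both $S$ and $2C$. That paper leaves open both the gap in \eqref{eq:lys} and the question of whether $E^*=\Enc$. We know of no later work on either.

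{\bf Relaying finitely many messages.} The one-bit problem was posed in \cite{jog,hps}, solved for BSCs in \cite{teachlearn}, and solved for binary-input channels in \cite{onebit}. Larger message sets were studied in \cite{multibit}. From these papers we borrow block-structured teaching, the decomposition of error bounds over pairs of types, and the use of observation sequences with a common prefix in converse proofs.

{\bf Modulation and random partitions.} Merhav \cite{merhav} studied error exponents for conveying a real parameter that the transmitter knows exactly. Randomly shifted grids of random width are the random binning features of Rahimi and Recht \cite{rr}; see \cite{ccl} for their link with P\'olya's criterion. Binary codes in which only specified pairs must be far apart correspond to fractional cut covers \cite{samal}.

\subsection{Discussion of protocols}

In the protocol of \cite{lys}, the teacher assigns an independent random codeword to each possible block mean. Every two codewords are then at normalized Bhattacharyya distance about $C$, and Plotkin's bound prevents any uniform improvement.

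However, a uniform distance is unnecessary. Suppose that two nearby block means are attributed to two parameters that are $2\epsilon$ apart. Then at least one of them is a large deviation, so the source already supplies part of the required exponent. We therefore give nearby means nearby codewords, which leaves room to separate distant means by more than $C$. The lower and upper bounds below identify the best trade-off of this kind.

\subsection{Summary of our results}

\begin{itemize}
\item Section \ref{sec:exact} characterizes $E^*$ and $\Enc$ for every DMC and every $\epsilon$ (Theorem \ref{thm:exact}). The formula for $E^*$ is multi-letter, but it comes with an error bound, and all of our other results are derived from it.
\item Section \ref{sec:explicit} gives explicit achievable exponents, which exceed $\min\{S,C\}$ whenever $C<S$ (Theorem \ref{thm:explicit}). For the BSC they yield $E^*=E^{\rm chan}_{\lfloor1/(2\epsilon)\rfloor+1}$ above an explicit noise level (Corollary \ref{cor:values}). For $\epsilon>\frac14$, this is twice the lower bound in \eqref{eq:lys}.
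\item Section \ref{sec:first} shows that for the BSC with $C\le S$,
\[
E^*=\min\big\{S,\ C\big(1+2\epsilon\,\Gamma(C/S)+O(\epsilon^{3/2})\big)\big\}
\]
for an explicit function $\Gamma$ with values in $[\frac23,1]$ (Theorem \ref{thm:first}). The two bounds in \eqref{eq:lys} correspond to replacing $\Gamma$ by $0$ and by $1$.
\item Section \ref{sec:gap} shows that $E^*<\Enc$ can occur (Theorem \ref{thm:gap}).
\end{itemize}

\section{Preliminaries}

\subsection{Properties of the source}

Let $\calA_k=\{0,\frac1k,\dotsc,1\}$. Let $\calF_m$ be the set of pairs $(\theta,\theta')$ of points in $\calA_m\setminus\{0,1\}$ with $|\theta-\theta'|>2\epsilon$. We write $P_\theta$ for ${\rm Ber}(\theta)$ or $N(\theta,\sigma^2)$, according to the class. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:source}
There are constants $c_0,c_1$ and $m_0>1/\epsilon$, depending only on $\epsilon$ and the class, for which the following hold.
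\begin{itemize}
\item[(i)] Let $\alpha$ be the point of $\calA_k$ nearest to the average of $k$ samples. For every source in the class with mean $\theta$, we have $\p(\alpha=a)\le c_0e^{-kI(a,\theta)}$.
\item[(ii)] For each $a\in\calA_k$, there is a distribution $R_a$ on length-$k$ blocks such that $P_\theta^k\ge e^{-kI(a,\theta)-O(\log k)}R_a$ as measures, for all $\theta\in[0,1]$.
\item[(iii)] Let $m\ge m_0$ and $\eta_m=c_1\frac{\log m}{m}$. If $\theta,\theta'\in[0,1]$ and $|\theta-\theta'|\ge2\epsilon-\frac2m$, then some $(\tilde\theta,\tilde\theta')\in\calF_m$ satisfies
\[
I(\tilde a,\tilde\theta)\le I(a,\theta)+\eta_m,\qquad I(\tilde a,\tilde\theta')\le I(a,\theta')+\eta_m
\]
for all $a,\tilde a\in[0,1]$ with $|a-\tilde a|\le\frac1m$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:cost}
Let $a,a',\theta,\theta'\in[0,1]$ with $|\theta-\theta'|\ge2\epsilon$, and put $t=|a-a'|$. Then
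\begin{equation}
\tfrac12I(a,\theta)+\tfrac12I(a',\theta')\ \ge\ \int_0^\epsilon\Big(1-\frac t{2r}\Big)_+dS_r\ \ge\ S\Big(1-\frac t{2\epsilon}\Big)_+^2 .
\end{equation}
\end{lemma}

\subsection{Distance measures and pairwise tests}

For $s\in[0,1]$, let $d_s(w,w')=-\log\sum_zP(z|w)^{1-s}P(z|w')^s\ge0$, where the sum is over the outputs that have positive probability under both inputs. Such outputs exist because $C<\infty$. Note that $d_{1/2}=\db$. The following weighted form of the testing bound in \cite{sgb} is also proved in the appendix.

\begin{lemma}\label{lem:test}
Uniformly over $\vec w,\vec w'\in\calW^n$ and real numbers $A,A'$,
\[
-\frac1n\log\sum_{\vec z}\min\big\{e^{-nA}P(\vec z|\vec w),e^{-nA'}P(\vec z|\vec w')\big\}
=\max_{s\in[0,1]}\Big\{(1-s)A+sA'+\frac1n\sum_{t=1}^nd_s(w_t,w'_t)\Big\}+O(n^{-1/2}).
\]
\end{lemma}

Our student is a variant of the midpoint rule of \cite{lys}. For $m\ge m_0$, let $J_i=[\frac{i-1}m,\frac im]$ for $1\le i\le m$. Say that $i$ and $j$ \emph{conflict} if $J_i\cup J_j$ has diameter greater than $2\epsilon$. In that case $i\neq j$, and $|\theta-\theta'|\ge2\epsilon-\frac2m$ for all $\theta\in J_i$ and $\theta'\in J_j$.

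\begin{lemma}\label{lem:student}
Fix a teacher. Suppose that $\p(\vec Z=\vec z)\le Q_i(\vec z)$ for all $\vec z$ whenever $\theta^*\in J_i$. Then some student has error probability at most
\[
m\max_{i,j\text{ conflicting}}\ \sum_{\vec z}\min\{Q_i(\vec z),Q_j(\vec z)\}.
\]
\end{lemma}
\begin{proof}
The student keeps $J_i$ if $Q_i(\vec Z)>Q_j(\vec Z)$ for every $j$ in conflict with $i$. No two kept intervals conflict, so their union has diameter at most $2\epsilon$. The estimate is the midpoint of its convex hull, or an arbitrary point if the union is empty. If $\theta^*\in J_i$, an error requires $Q_i(\vec Z)\le Q_j(\vec Z)$ for some conflicting $j$. A union bound completes the proof.
\end{proof}

\section{The Optimal Exponent for Arbitrary Discrete Memoryless Channels}\label{sec:exact}

We describe a codebook by the distribution of a randomly chosen coordinate.

\begin{dfn}
An \emph{$L$-stage labeling} of $\calA\subseteq[0,1]$ is a random tuple $\xi=(\xi_1,\dotsc,\xi_L)$ of maps $\xi_\ell:\calA^L\to\calW$ such that $\xi_\ell(a)$ depends on $a$ only through $a_1,\dotsc,a_\ell$. For $a,a'\in\calA^L$, put
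\begin{gather}
I(a,\theta)=\frac1L\sum_{\ell=1}^LI(a_\ell,\theta),\qquad d_{\xi,s}(a,a')=\frac1L\sum_{\ell=1}^L\EE\, d_s\big(\xi_\ell(a),\xi_\ell(a')\big),\qquad d_\xi=d_{\xi,1/2},\\
\Psi_\xi(a,a',\theta,\theta')=\max_{s\in[0,1]}\big\{(1-s)I(a,\theta)+sI(a',\theta')+d_{\xi,s}(a,a')\big\}.
\end{gather}
Maximizing over the $L$-stage labelings of $\calA_m$, define
\begin{equation}
V_{L,m}=\max_\xi\ \min_{a,a'\in\calA_m^L}\ \min_{(\theta,\theta')\in\calF_m}\Psi_\xi(a,a',\theta,\theta').
\end{equation}
\end{dfn}

\begin{theorem}\label{thm:exact}
{\em (Optimal Exponent)} For either source class, any DMC, and all $L\ge1$ and $m\ge m_0$,
\begin{equation}
\frac L{L+1}(V_{L,m}-\eta_m)\le E^*\le V_{L,m},\qquad V_{1,m}-\eta_m\le\Enc\le V_{1,m}.
\end{equation}
In particular, $E^*=\lim_{m\to\infty}V_{m,m}$ and $\Enc=\lim_{m\to\infty}V_{1,m}$, with error $O(\frac{\log m}m)$ in both cases.
\end{theorem}

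\begin{remark}
The maximum defining $V_{L,m}$ is over a finite-dimensional simplex. For the BSC, $\Psi_\xi$ depends on $\xi$ only through $\frac1L\sum_\ell\p(\xi_\ell(a)\ne\xi_\ell(a'))$, and it is non-decreasing in this quantity. Deciding whether $V_{L,m}\ge E$ is then a linear feasibility problem, although a very large one.
\end{remark}

We will mostly apply the theorem in the following form.

\begin{cor}\label{cor:tool}
In both parts, $(\theta,\theta')$ ranges over all pairs in $[0,1]$ with $|\theta-\theta'|\ge2\epsilon$.
\begin{itemize}
\item[(a)] If a one-stage labeling of $[0,1]$ satisfies $d_\xi(a,a')\ge E-\frac12I(a,\theta)-\frac12I(a',\theta')$ for all $a,a',\theta,\theta'$, then $E^*\ge E$.
\item[(b)] Let the channel be a BSC. Suppose that $E<E^*$ and $L\ge1$, or that $E<\Enc$ and $L=1$. Then there is an $L$-stage labeling of $[0,1]$ by step functions such that, for all $a,a',\theta,\theta'$,
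\begin{equation}
d_\xi(a,a')\ge E-\max\{I(a,\theta),I(a',\theta')\}.\label{eq:nec}
\end{equation}
\end{itemize}
\end{cor}
\begin{proof}
For (a), take $\xi_\ell(a)=\xi(a_\ell)$ and $s=\frac12$ to get $V_{L,m}\ge E$ for all $L$ and $m$. For (b), choose $m$ so large that $V_{L,m}-\eta_m\ge E$, and compose an optimal labeling of $\calA_m$ with coordinatewise rounding. The BSC satisfies $d_s\le d_{1/2}$, so $\Psi_\xi$ is at most $d_\xi$ plus the larger of the two source terms. Lemma \ref{lem:source}(iii) now gives \eqref{eq:nec}.
\end{proof}

\subsection{Description of the protocol}

\subsubsection{Block structure} Use $L+1$ blocks of length $k=\lfloor n/(L+1)\rfloor$. Let $\xi$ attain $V_{L,m}$. Since $\xi$ has finitely many possible values, we can fix realizations $\xi^1,\dotsc,\xi^k$ whose empirical distribution tends to the law of $\xi$ as $k\to\infty$.

\subsubsection{Teacher strategy} From block $\ell\le L$, the teacher computes $\alpha_\ell\in\calA_k$ as in Lemma \ref{lem:source}(i), and rounds it to $\tilde\alpha_\ell\in\calA_m$. During block $\ell+1$, it sends $\xi^1_\ell(\tilde\alpha),\dotsc,\xi^k_\ell(\tilde\alpha)$. This is causal, since these symbols depend only on $\tilde\alpha_1,\dotsc,\tilde\alpha_\ell$. Let $\vec w(\tilde\alpha)$ be the resulting word of length $n'=Lk$.

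\subsubsection{Student strategy} The student applies Lemma \ref{lem:student} to the corresponding $n'$ outputs, with
\begin{equation}
Q_i(\vec z)=c_0^L\sum_{a\in\calA_k^L}\exp\Big(-n'\min_{\theta\in J_i}I(a,\theta)\Big)P\big(\vec z\,|\,\vec w(\tilde a)\big),
\end{equation}
where $\tilde a$ is the rounding of $a$ to $\calA_m^L$. The hypothesis of that lemma holds by Lemma \ref{lem:source}(i).

\subsection{Proof of Theorem \ref{thm:exact} (Achievability)}

Fix conflicting $i,j$ and paths $a,a'\in\calA_k^L$. Let $A=\min_{\theta\in J_i}I(a,\theta)$ and $A'=\min_{\theta'\in J_j}I(a',\theta')$. Applying Lemma \ref{lem:source}(iii) to the two minimizers gives $(\tilde\theta,\tilde\theta')\in\calF_m$ with $A\ge I(\tilde a,\tilde\theta)-\eta_m$ and $A'\ge I(\tilde a',\tilde\theta')-\eta_m$. By Lemma \ref{lem:test}, uniformly in $a$ and $a'$,
\[
\sum_{\vec z}\min\big\{e^{-n'A}P(\vec z|\vec w(\tilde a)),\,e^{-n'A'}P(\vec z|\vec w(\tilde a'))\big\}\le e^{-n'(V_{L,m}-\eta_m-o(1))}.
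\]
For non-negative numbers, $\min\{\sum_ax_a,\sum_{a'}y_{a'}\}\le\sum_{a,a'}\min\{x_a,y_{a'}\}$. Hence, for every source in the class, the error probability is at most
\[
mc_0^L(k+1)^{2L}e^{-n'(V_{L,m}-\eta_m-o(1))}.
\]
Since $n'/n\to\frac L{L+1}$, the lower bound on $E^*$ follows. A non-causal teacher can use the same protocol with $L=1$ and $k=n'=n$, which gives the lower bound on $\Enc$.

\subsection{Proof of Theorem \ref{thm:exact} (Converse)}

Consider a causal protocol, possibly randomized, that achieves a finite exponent $E$. Let $n=Lk$, where $k\to\infty$ through multiples of $m$. For each $\ell\le L$ and $b\in\calA_m$, independently draw a block $x_{\ell,b}\sim R_b$. Also draw any random seeds used by the protocol. For $a\in\calA_m^L$, let $\vec w(a)$ be the word sent on the data $(x_{1,a_1},\dotsc,x_{L,a_L})$. Let $e(a,\theta)$ be the probability, over the channel noise alone, that $|\hat\theta_n-\theta|>\epsilon$ when this word is sent.

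By Lemma \ref{lem:source}(ii), for each $\theta\in\calA_m$,
\[
e^{-nI(a,\theta)}\,\EE[e(a,\theta)]\le e^{o(n)}\,\p_\theta\big(|\hat\theta_n-\theta|>\epsilon\big)\le e^{-nE+o(n)}.
\]
The number of pairs $(a,\theta)$ does not grow with $n$. Summing over them, we can therefore fix the blocks and seeds so that $e^{-nI(a,\theta)}e(a,\theta)\le e^{-nE+o(n)}$ holds for all pairs at once.

If $(\theta,\theta')\in\calF_m$, every estimate is an error for at least one of $\theta$ and $\theta'$. Thus, for all $a,a'$,
\begin{equation}
\sum_{\vec z}\min\big\{e^{-nI(a,\theta)}P(\vec z|\vec w(a)),\,e^{-nI(a',\theta')}P(\vec z|\vec w(a'))\big\}\le2e^{-nE+o(n)}.\label{eq:conv}
\end{equation}
Let $T$ be uniform on $\{1,\dotsc,k\}$, and let $\xi_\ell(a)$ be the symbol of $\vec w(a)$ in position $(\ell-1)k+T$. By causality, $\xi$ is an $L$-stage labeling. Lemma \ref{lem:test} and \eqref{eq:conv} give $\Psi_\xi(a,a',\theta,\theta')\ge E-o(1)$, and so $V_{L,m}\ge E$. Causality is not needed when $L=1$, so we also have $\Enc\le V_{1,m}$.

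\section{Explicit Exponents Beyond the Zero-Rate Bound}\label{sec:explicit}

For $N\ge2$, define
\begin{equation}
B_N=\max_{w_1,\dotsc,w_N\in\calW}\frac1{N(N-1)}\sum_{i\ne j}\db(w_i,w_j).\label{eq:B}
\end{equation}
A random permutation of a maximizing tuple labels up to $N$ objects so that each pair has expected distance $B_N$. We call these \emph{$N$-balanced labels}. Their existence shows that $B_N$ is non-increasing in $N$.

Moreover, $B_N>C$. Indeed, if the $w_i$ are drawn independently from a maximizer of \eqref{eq:C}, the average in \eqref{eq:B} has mean $C>0$ and equals zero with positive probability. For the BSC, $B_N$ equals $E^{\rm chan}_N$ \cite{sgb}, and counting pairs gives
\begin{equation}
B_N=\frac N{N-1}\,C\quad(N\text{ even}),\qquad B_N=B_{N+1}\quad(N\text{ odd}).\label{eq:Bbsc}
\end{equation}

\begin{theorem}\label{thm:explicit}
{\em (Explicit Achievability)} For either source class and any DMC, the following hold.
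\begin{itemize}
\item[(a)] Let $N(r)=\lceil\frac1{2r}\rceil+1$. For any $\delta\in[0,\epsilon]$,
\begin{equation}
\int_\delta^\epsilon\frac{dS_r}{B_{N(r)}}\le1\quad\Longrightarrow\quad E^*\ge S_\epsilon-S_\delta.\label{eq:integral}
\end{equation}
In particular, $E^*>C$ whenever $S>C$.
\item[(b)] For any integer $M>\frac1{2\epsilon}$, we have $E^*\ge\min\{S_{\lambda/2},B_M\}$, where $\lambda=\frac{2\epsilon M-1}{M-1}$.
\end{itemize}
\end{theorem}

Weakening $B_{N(r)}$ to $C$ in \eqref{eq:integral} gives exactly the lower bound in \eqref{eq:lys}. The next corollary identifies cases in which the new bounds are optimal.

\begin{cor}\label{cor:values}
{\em (BSC Converse and Exact Values)} Let the channel be a BSC, let $M=\lfloor\frac1{2\epsilon}\rfloor+1$, and let $\lambda$ be as above. Then $\Enc\le\min\{S,B_M\}$. Moreover, $E^*=\Enc=B_M$ if either
\begin{itemize}
\item[(i)] $B_M\le S_{\lambda/2}$, or
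\item[(ii)] $M$ is odd and $B_M\le S_\epsilon-S_{1/(2M)}$.
\end{itemize}
\end{cor}

For every $\epsilon$, condition (i) holds when $p$ is close enough to $\frac12$. For a Bernoulli source with $\epsilon>\frac14$, it shows that $E^*=D(\frac12\|p)$ whenever $p\ge1-2\epsilon$.

\subsection{Numerical comparisons}

The following values for a Bernoulli source and a BSC come from Corollary \ref{cor:values}. In the second and fourth rows, neither side of \eqref{eq:lys} is tight.
\begin{center}
\begin{tabular}{c|c|c|c}
$\epsilon$&Noise level&Range for $E^*/C$ from \eqref{eq:lys}&Exact value of $E^*/C$\\\hline
$0.45$&$p\ge0.10$&$[1,2]$&$2$\\
$0.25$&$p\ge0.27$&$[1,2]$&$4/3$\\
$0.2$&$p\ge0.36$&$[1,4/3]$&$4/3$\\
$0.125$&$p\ge0.41$&$[1,4/3]$&$6/5$
\end{tabular}
\end{center}

\subsection{Proof of Theorem \ref{thm:explicit} (Explicit achievability)}

\subsubsection{Part (a)} Draw $r\in[\delta,\epsilon]$ from the sub-probability measure $dS_r/B_{N(r)}$. With the remaining probability, use a constant labeling. Given $r$, cut $[0,1]$ by a grid of width $2r$ with a uniformly random shift. There are at most $N(r)$ cells, and we give them $N(r)$-balanced labels.

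Two points at distance $t$ fall in different cells with probability $\min\{1,\frac t{2r}\}$. Therefore,
\[
d_\xi(a,a')=\int_\delta^\epsilon\min\Big\{1,\frac t{2r}\Big\}\,dS_r=S_\epsilon-S_\delta-\int_\delta^\epsilon\Big(1-\frac t{2r}\Big)_+dS_r .
\]
Lemma \ref{lem:cost} and Corollary \ref{cor:tool}(a) now give \eqref{eq:integral}.

If $S>C$, choose $\delta>0$ with $S_\epsilon-S_\delta=C$. Since $B_N>C$ for all $N$, the integral in \eqref{eq:integral} is strictly less than one. We may then decrease $\delta$ slightly, which gives $E^*>C$.

\subsubsection{Part (b)} We use $M-1$ random cut points, each distributed according to a version of the one-bit teaching rule of \cite{teachlearn}. Let $E=\min\{S_{\lambda/2},B_M\}$ and $u_j=j\frac{1-2\epsilon}{M-1}$, so that $u_j+\lambda=u_{j-1}+2\epsilon$. For $1\le j\le M-1$, define
\[
F_j(a)=0\quad(a\le u_j),\qquad F_j(a)=\min\Big\{1,\frac{I(a,u_j)}{2E}\Big\}\quad(a\ge u_j).
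\]
Lemma \ref{lem:cost} with accuracy $\lambda/2$ and $t=0$ gives $I(a,u_j)+I(a,u_j+\lambda)\ge2E$ for all $a$. Hence $F_j$ is a continuous distribution function with $F_j(u_j+\lambda)=1$. The same inequality gives $1-F_j(a)\le I(a,u_j+\lambda)/(2E)$ for $a\ge u_j$, and this extends to $a<u_j$ by monotonicity. Draw one cut point from each $F_j$, and give $M$-balanced labels to the resulting cells.

Suppose that $\theta'\ge\theta+2\epsilon$. Since $\theta\le1-2\epsilon=u_{M-1}$, there is a $j\ge1$ with $u_{j-1}\le\theta\le u_j$. Then $[u_j,u_j+\lambda]\subseteq[\theta,\theta']$. As $I(a,\cdot)$ increases away from $a$, we obtain $F_j(a)\le I(a,\theta)/(2E)$ and $1-F_j(a')\le I(a',\theta')/(2E)$ for all $a,a'$. The $j$-th cut separates $a$ from $a'$ with probability $|F_j(a')-F_j(a)|$, so
\[
d_\xi(a,a')\ge E\big(F_j(a')-F_j(a)\big)\ge E-\tfrac12I(a,\theta)-\tfrac12I(a',\theta').
\]
Corollary \ref{cor:tool}(a) completes the proof.

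\subsection{Proof of Corollary \ref{cor:values} (BSC converse and exact values)}

Take $E<\Enc$ and a one-stage labeling satisfying \eqref{eq:nec}. The choice $a=a'=\frac12$ and $\theta,\theta'=\frac12\mp\epsilon$ gives $E\le S$. Next, take distinct $a,a'$ among the $M$ points $0,2\epsilon,\dotsc,2\epsilon(M-1)$ of $[0,1]$, with $\theta=a$ and $\theta'=a'$. This gives $d_\xi(a,a')\ge E$, and averaging over the pairs gives $E\le B_M$.

Under (i), Theorem \ref{thm:explicit}(b) matches this bound. Under (ii), choose $\delta\ge\frac1{2M}$ with $S_\epsilon-S_\delta=B_M$. For $r\ge\delta$ we have $N(r)\le M+1$, so $B_{N(r)}\ge B_{M+1}=B_M$ by \eqref{eq:Bbsc}. Thus \eqref{eq:integral} applies.

\section{The Binary Symmetric Channel at High Accuracy}\label{sec:first}

We now give a formula that covers all noise levels. Let $\nu(x)=4x(1-x)$ for the Bernoulli class, and $\nu(x)=1$ for the sub-Gaussian class. For $y\in[0,1]$, define
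\begin{equation}
\phi(y)=\int_0^1\sqrt{1-uy}\,du=\frac{2\big(1-(1-y)^{3/2}\big)}{3y},\qquad\Gamma(y)=\bigg(\int_0^1\frac{dx}{\phi(y\nu(x))}\bigg)^{-1}.
\end{equation}
The function $\phi$ is Lipschitz, and it decreases from $\phi(0)=1$ to $\phi(1)=\frac23$. Recall that $E^*=S$ when $C\ge S$.

\begin{theorem}\label{thm:first}
{\em (Sharp First-Order Term)} For either source class and a BSC with $C\le S$, each of $E^*$ and $\Enc$ is of the form
\begin{equation}
\min\Big\{S,\ C\Big(1+2\epsilon\,\Gamma(C/S)+O(\epsilon^{3/2})\Big)\Big\},
\end{equation}
where the implied constant is absolute.
\end{theorem}

\begin{remark}
We note two consequences.
\begin{enumerate}
\item For a fixed ratio $C/S\in(0,1)$, we have $\frac23<\Gamma(C/S)<1$. Hence neither side of \eqref{eq:lys} has the correct first-order term.
\item The channel causes no loss, meaning that $E^*=S$, up to the threshold $S/C=1+2\Gamma(1)\epsilon+O(\epsilon^{3/2})$ and not beyond it. In the sub-Gaussian case, $\Gamma(1)=\frac23$. In the Bernoulli case, the substitution $t=|1-2x|$ gives
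\[
\Gamma(1)=\bigg(\frac32\int_0^1\frac{1+t}{1+t+t^2}\,dt\bigg)^{-1}=\Big(\frac34\log3+\frac\pi{4\sqrt3}\Big)^{-1}\approx0.783 .
\]
\end{enumerate}
\end{remark}

Since $C\le E^*\le\Enc\le\min\{S,2C\}$, we may assume that $\epsilon$ is below a small absolute constant. Write $\Gamma=\Gamma(C/S)$. Split $[0,1]$ into $K=\lfloor(2\epsilon)^{-1/2}\rfloor$ equal segments $T_1,\dotsc,T_K$. As $1/\phi$ and $\nu$ are Lipschitz, any $y_1,\dotsc,y_K\in[0,1]$ with $y_j=\frac CS\nu(\frac jK)+O(\sqrt\epsilon)$ satisfy
\begin{equation}
\frac1K\sum_j\frac1{\phi(y_j)}=\frac{1+O(\sqrt\epsilon)}\Gamma.\label{eq:riemann}
\end{equation}
This remains true if two terms of the sum are omitted. In the Bernoulli case, we will also use
\begin{equation}
D(a\|\theta)=\int_a^\theta\frac{4(x-a)}{\nu(x)}\,dx,\qquad2\epsilon^2\le S\le2\epsilon^2\big(1+O(\epsilon^2)\big).\label{eq:kl}
\end{equation}

\subsection{Description of the labeling}

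Identify the channel inputs with $\pm1$, so that $d_\xi(a,a')=C(1-\EE[\xi(a)\xi(a')])$. Each segment will receive its own grid. Cells of different widths must then be balanced against each other, and the following lemma does this.

\begin{lemma}\label{lem:signs}
Let $N_1,\dotsc,N_K\ge K\ge2$ be integers, let $b_1,\dotsc,b_K>0$, and put $G=\sum_j(N_j+2)b_j^2$. There are random signs, in groups of sizes $N_1,\dotsc,N_K$, such that any two distinct signs from groups $i$ and $j$ (possibly with $i=j$) have expected product at most $-b_ib_j/G$.
\end{lemma}
\begin{proof}
The matrix $\Sigma={\rm diag}\big(\frac1{N_j+2}\big)-bb^{\mathsf T}/G$ is positive semidefinite by the Cauchy--Schwarz inequality. Let $u=\Sigma^{1/2}\zeta$, where $\zeta$ is uniform on $\{\pm1\}^K$. Then $\EE[uu^{\mathsf T}]=\Sigma$ and $|u_j|\le\sqrt{K\Sigma_{jj}}\le1$.

Given $u$, treat the groups independently. Round $N_ju_j$ without bias to a neighboring point $Y_j$ of $\{-N_j,-N_j+2,\dotsc,N_j\}$, which adds variance at most one. Give group $j$ a uniformly random sign pattern with sum $Y_j$. Across groups, the expected product is $\Sigma_{ij}=-b_ib_j/G$. Within group $j$, it is
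\[
\frac{\EE[Y_j^2]-N_j}{N_j(N_j-1)}\le\frac{\frac{N_j^2}{N_j+2}+1-N_j-N_j^2b_j^2/G}{N_j(N_j-1)}\le-\frac{b_j^2}G,
\]
because $\frac{N^2}{N+2}\le N-1$ for $N\ge2$.
\end{proof}

\subsubsection{Parameters} For an absolute constant $c$ to be chosen, set
\[
\gamma=2\epsilon\Gamma(1-c\sqrt\epsilon),\qquad E=\min\{S,\ C(1+\gamma-\epsilon^{3/2})\}.
\]
For small $\epsilon$, we have $0\le\gamma\le2\epsilon$ and $C\le E\le(1+2\epsilon)C$. The $O(\cdot)$ terms below use only these bounds, so their constants do not depend on $c$.

Let $\nu_j^+$ be the maximum of $\nu$ over the points of $[0,1]$ within $2\epsilon$ of $T_j$. Put $S^{(j)}=\max\{S,2\epsilon^2/\nu_j^+\}$ in the Bernoulli case, and $S^{(j)}=S$ otherwise. The numbers $y_j=E/S^{(j)}\in(0,1]$ satisfy the hypothesis of \eqref{eq:riemann}.

\subsubsection{Widths} Let $\pi_j$ be the law of $2\epsilon\sqrt{1-Uy_j}$, where $U$ is uniform on $[0,1]$. Its mean is $\bar v_j=2\epsilon\phi(y_j)$. Independently for each $j$, draw a width $v_j$ from the distribution
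\begin{equation}
\frac{\pi_j(dv)}{\kappa_j\big(1+\gamma(v/\bar v_j)^2\big)},\label{eq:tilt}
\end{equation}
where $\kappa_j$ is the normalizing constant. Put $b_j=v_j/\bar v_j\le\frac32$. The density of \eqref{eq:tilt} with respect to $\pi_j$ is $1+O(\epsilon)$, and $\int(v/\bar v_j)^2d\pi_j\ge1$. Hence
\begin{equation}
\EE[b_j]=1+O(\epsilon),\qquad\kappa_j\le1-\gamma+O(\epsilon^2).\label{eq:kappa}
\end{equation}

\subsubsection{Cells and signs} Cut each $T_j$ by a grid of width $v_j$, with independent uniform shifts. The number $N_j$ of cells satisfies $K\le\frac1{Kv_j}\le N_j\le\frac1{Kv_j}+2$. Given all of the grids, label the cells using Lemma \ref{lem:signs} with the weights $b_j$.

\subsection{Proof of Theorem \ref{thm:first} (Achievability)}

Fix $a\in T_i$ and $a'\in T_j$, and let $\mathcal G$ denote the grids of these segments. Each term of $G$ satisfies $(N_l+2)b_l^2\le\frac{b_l}{K\bar v_l}+9=O(\epsilon^{-1/2})$, and all but at most two terms are independent of $\mathcal G$. By \eqref{eq:riemann} and \eqref{eq:kappa},
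\[
\EE[G\,|\,\mathcal G]\le(1+O(\epsilon))\sum_l\frac1{2\epsilon K\phi(y_l)}+O(\epsilon^{-1/2})=\frac{1+O(\sqrt\epsilon)}{2\epsilon\Gamma}\le\frac1\gamma,
\]
where we choose $c$ large enough for the last step. Jensen's inequality gives $\EE[1/G\,|\,\mathcal G]\ge\gamma$. Thus, whenever $\mathcal G$ places $a$ and $a'$ in different cells,
\begin{equation}
\EE\big[\db(\xi(a),\xi(a'))\,\big|\,\mathcal G\big]\ge C(1+\gamma b_ib_j).\label{eq:cond}
\end{equation}
We verify the hypothesis of Corollary \ref{cor:tool}(a) in two cases.
\begin{itemize}
\item If $i\ne j$, then $b_i$ and $b_j$ are independent. By \eqref{eq:kappa} and \eqref{eq:cond}, $d_\xi(a,a')\ge C(1+\gamma-O(\epsilon^2))\ge E$.
\item If $i=j$, put $t=|a-a'|$. The factor $1+\gamma b_j^2$ in \eqref{eq:cond} cancels the one in \eqref{eq:tilt}, and $C/\kappa_j\ge E$ by \eqref{eq:kappa}. Under $\pi_j$, the ratio $x=v/(2\epsilon)$ has density $2x/y_j$ on a subinterval of $[0,1]$. Therefore,
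\[
d_\xi(a,a')\ge\frac C{\kappa_j}\int\min\Big\{1,\frac tv\Big\}\pi_j(dv)\ge E-\frac{2E}{y_j}\int_0^1\Big(x-\frac t{2\epsilon}\Big)_+dx=E-S^{(j)}\Big(1-\frac t{2\epsilon}\Big)_+^2.
\]
It remains to show that $\frac12I(a,\theta)+\frac12I(a',\theta')\ge S^{(j)}(1-\frac t{2\epsilon})_+^2$ when $|\theta-\theta'|\ge2\epsilon$. If $S^{(j)}=S$, this is Lemma \ref{lem:cost}. Otherwise the source is Bernoulli. Put $h=\min\{|a-\theta|,2\epsilon\}$ and $h'=\min\{|a'-\theta'|,2\epsilon\}$, so that $h+h'\ge2\epsilon-t$. By \eqref{eq:kl},
\[
\tfrac12D(a\|\theta)+\tfrac12D(a'\|\theta')\ge\frac{h^2+(h')^2}{\nu_j^+}\ge\frac{2\epsilon^2}{\nu_j^+}\Big(1-\frac t{2\epsilon}\Big)_+^2 .
\]
\end{itemize}
Hence $E^*\ge E$, as required.

\subsection{Proof of Theorem \ref{thm:first} (Converse)}

We combine Plotkin's averaging argument with the triangle inequality. Take $(1-\epsilon)C\le E<\Enc$ and a one-stage labeling satisfying \eqref{eq:nec}. Corollary \ref{cor:values} gives $E\le S$ and $E\le(1+O(\epsilon))C$. The function $d_\xi$ is a pseudometric, and every probability measure $\mu$ on $[0,1]$ satisfies
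\begin{equation}
\iint d_\xi\,d\mu\,d\mu=C\bigg(1-\EE\Big[\Big(\int\xi\,d\mu\Big)^2\Big]\bigg)\le C.\label{eq:plotkin}
\end{equation}

For $2\le j\le K-1$, remove a length $\epsilon$ from each end of $T_j$. This leaves an interval $T_j'$ of length $\ell=\frac1K-2\epsilon\ge2\epsilon$. Let $\nu_j^->0$ be the infimum of $\nu$ on $T_j$, and now set $y_j=E\nu_j^-/S\in(0,1]$.

If $|a-a'|\ge2\epsilon$, then \eqref{eq:nec} gives $d_\xi(a,a')\ge E$. This covers all pairs in different intervals $T'_j$. If $a\le a'$ lie in $T_j'$ at distance $t<2\epsilon$, take $\theta,\theta'=\frac{a+a'}2\mp\epsilon$. Both source terms in \eqref{eq:nec} are then at most $\frac S{\nu_j^-}(1-\frac t{2\epsilon})^2$, where we use \eqref{eq:kl} in the Bernoulli case. Thus, on $T_j'$,
\begin{equation}
d_\xi(a,a')\ge E\big(1-f(|a-a'|)\big),\qquad f(t):=\frac1{y_j}\Big(1-\frac t{2\epsilon}\Big)_+^2.\label{eq:local}
\end{equation}

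This bound is weak for small $t$, so we use it only for $t\ge v:=2\epsilon q$, where $q=\sqrt{1-y_j}$. Let $H(t)=\int d_\xi(a,a+t)\,da$, taken over those $a$ with $a,a+t\in T_j'$. For $t\in[0,v]$, the triangle inequality gives $H(t)+H(v-t)\ge H(v)$. Integrating in $t$ yields $2\int_0^vH\ge vH(v)$. Together with \eqref{eq:local}, this gives
\begin{align}
\iint_{T_j'\times T_j'}d_\xi=2\int_0^\ell H(t)\,dt
&\ge E\Big(v(\ell-v)(1-f(v))+2\int_v^\ell(\ell-t)(1-f(t))\,dt\Big)\nonumber\\
&\ge E\Big(\ell^2-\ell\Big(v+vf(v)+2\int_v^{2\epsilon}f(t)\,dt\Big)\Big)\nonumber\\
&=E\big(\ell^2-2\epsilon\ell\,\phi(y_j)\big).\label{eq:energy}
\end{align}
The last step uses $y_j=1-q^2$ and the identity $q(1-q^2)+q(1-q)^2+\frac23(1-q)^3=\frac23(1-q^3)$.

Put $\Lambda_j=\frac\ell{2\epsilon\phi(y_j)}$ and $\Lambda=\sum_{j=2}^{K-1}\Lambda_j$. Let $\mu$ spread mass $\Lambda_j/\Lambda$ uniformly over each $T_j'$. By \eqref{eq:plotkin} and \eqref{eq:energy},
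\[
C\ge E\bigg(1-\sum_j\frac{\Lambda_j^2}{\Lambda^2}\cdot\frac1{\Lambda_j}\bigg)=E\Big(1-\frac1\Lambda\Big).
\]
Since $K\ell=1-O(\sqrt\epsilon)$, \eqref{eq:riemann} gives $1/\Lambda=2\epsilon\Gamma+O(\epsilon^{3/2})$. Letting $E\uparrow\Enc$ completes the proof.

\section{Causal Versus Non-Causal Teachers}\label{sec:gap}

By Theorem \ref{thm:first}, causality costs at most a factor $1+O(\epsilon^{3/2})$ on the BSC. We now show that the cost need not be zero, which answers a question raised in \cite{lys}.

\begin{theorem}\label{thm:gap}
{\em (Strict Separation)}
\begin{itemize}
\item[(a)] For every BSC, there is an $\epsilon_0<\frac12$ with the following property. If $\epsilon>\epsilon_0$, and the source class is Gaussian or sub-Gaussian with $\sigma^2$ chosen so that $S=2C$, then $E^*<\Enc=S$.
\item[(b)] Consider either source class, with $\epsilon>\frac14$, and the Z-channel with $P(0|0)=1$ and $P(0|1)=e^{-\beta}$. If $0<\beta\le I(\frac12,2\epsilon)$, then $E^*<\beta\le\Enc$.
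\end{itemize}
\end{theorem}

The loss in (b) comes from the asymmetry of the channel, an effect already known for one-bit relaying \cite{teachlearn,onebit}. In (a), both the source and the channel are symmetric, and the proof relies on the freedom to move $\theta$ continuously.

\subsection{Proof of Theorem \ref{thm:gap}(a) (Gaussian source and BSC)}

Here $I(a,\theta)=S(a-\theta)^2/\epsilon^2$ and $\db(0,1)=S$. Assume that $\epsilon>\frac13$.

\subsubsection{Non-causal achievability} Label $a\in\calA_m$ by $0$ if $a\le\epsilon$, by $1$ if $a\ge1-\epsilon$, and by an independent fair bit otherwise. We show that $\Psi_\xi\ge S$ for all $a,a'$ and all $(\theta,\theta')\in\calF_m$. By symmetry, assume that $\theta<\theta'$.

If either source term is at least $S$, take $s\in\{0,1\}$. Otherwise $a<\theta+\epsilon<\theta'-\epsilon<a'$, so that $a\ne a'$, $a<1-\epsilon$, and $a'>\epsilon$. If $a\le\epsilon$ and $a'\ge1-\epsilon$, then $\Psi_\xi\ge d_\xi(a,a')=S$.

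In the remaining case, one of the two points lies in $(\epsilon,1-\epsilon)$, and by reflection we may take it to be $a'$. The labels then differ with probability $\frac12$, and $\theta'-a'\ge3\epsilon-1$. Choosing $s=\frac34$ gives
\[
\Psi_\xi\ge\tfrac34S\big(3-\tfrac1\epsilon\big)^2+\tfrac12d_{3/4}(0,1).
\]
The function $s\mapsto d_s(0,1)$ is strictly concave and vanishes at $s=1$, so $d_{3/4}(0,1)>S/2$. As $S=2C$ is fixed by the channel, the right side exceeds $S$ when $\epsilon$ is close enough to $\frac12$. Hence $V_{1,m}\ge S$ for all $m\ge m_0$, and $\Enc=S$.

\subsubsection{Causal converse} Choose $L$ so large that $x=\frac1{4L-2}$ satisfies $(1+x)\epsilon\le\frac12$. Take $E<E^*$ and an $L$-stage labeling satisfying \eqref{eq:nec}. Let $a^-,a^0,a^+$ be the paths whose first $L-1$ entries equal $\frac12$, and whose last entries are $\frac12-\epsilon$, $\frac12$, and $\frac12+\epsilon$ respectively. Their labels can differ only at the last stage, and three bits form at most two unequal pairs. Therefore,
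\begin{equation}
d_\xi(a^-,a^+)+d_\xi(a^-,a^0)+d_\xi(a^0,a^+)\le\frac{2S}L.\label{eq:perimeter}
\end{equation}

For the pair $(a^-,a^+)$, the parameters $\frac12\mp\epsilon$ give $d_\xi(a^-,a^+)\ge E-(1-\frac1L)S$. For the pair $(a^-,a^0)$, take $\theta=\frac12-(1+x)\epsilon$ and $\theta'=\theta+2\epsilon$. Since $(1-\frac1L)(1+2x)=1-2x$,
\[
I(a^-,\theta)=S\Big(\big(1-\tfrac1L\big)(1+x)^2+\tfrac1Lx^2\Big)=S(1-x)^2=I(a^0,\theta').
\]
Hence $d_\xi(a^-,a^0)\ge E-S(1-x)^2$. The reflected parameters give the same bound for $(a^0,a^+)$. Substituting into \eqref{eq:perimeter} and letting $E\uparrow E^*$, we obtain
\[
3E^*\le S\Big(3+\frac1L-4x+2x^2\Big)=S\Big(3-\frac1{L(2L-1)}+\frac1{2(2L-1)^2}\Big)<3S .
\]

\subsection{Proof of Theorem \ref{thm:gap}(b) (Z-channel)}

A non-causal teacher can send all ones if the sample mean exceeds $\frac12$, and all zeros otherwise. The student outputs $1-\epsilon$ on seeing any one, and $\epsilon$ otherwise. Both outputs are accurate when $\theta^*\in[1-2\epsilon,2\epsilon]$. For other $\theta^*$, the Chernoff bound gives error probability at most $e^{-nI(1/2,2\epsilon)}+e^{-n\beta}$. Thus $\Enc\ge\beta$.

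For the converse, note that $d_s(1,0)=(1-s)\beta$ and $d_s(0,1)=s\beta$. Writing $h(a,a')=\frac1L\sum_\ell\p(\xi_\ell(a)=1,\xi_\ell(a')=0)$, we have
\[
\Psi_\xi(a,a',\theta,\theta')=\max\{I(a,\theta)+\beta h(a,a'),\ I(a',\theta')+\beta h(a',a)\}.
\]
Fix $m\ge m_0$ and $(\theta,\theta')\in\calF_m$, and choose $L>\max\{I(\theta,\theta'),I(\theta',\theta)\}/\beta$. Suppose that $V_{L,m}\ge\beta$, and let $\xi$ attain it. The constant paths $a\equiv\theta$ and $a'\equiv\theta'$ then satisfy $h(a',a)=1$, after exchanging their roles if necessary. In particular, $a'$ is labeled $1$ at every stage.

Now let $a''=(\theta',\theta,\dotsc,\theta)$. We have $h(a'',a')=0$, and $h(a',a'')\le1-\frac1L$ because the two paths share their first entry. Hence
\[
\Psi_\xi(a'',a',\theta,\theta')\le\max\big\{I(\theta',\theta)/L,\ (1-\tfrac1L)\beta\big\}<\beta,
\]
which is a contradiction. Thus $E^*\le V_{L,m}<\beta$.

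\section{Conclusion}

We have characterized the optimal exponent for mean estimation through a relay, and shown that it exceeds the zero-rate channel exponent whenever the direct-observation exponent does. Three questions remain.
\begin{enumerate}
\item Our general formula for $E^*$ is multi-letter. We do not have a single-letter expression that is exact for all parameters.
\item For a Bernoulli source and a BSC, $E^*$ and $\Enc$ agree in the cases of Corollary \ref{cor:values}, and to within a factor $1+O(\epsilon^{3/2})$ in general. We do not know whether they are always equal.
\item Our codebooks depend on $\epsilon$ and on the source class. It would be useful to know how much of the gain survives when the teacher does not know $\epsilon$.
\end{enumerate}

\appendix

\subsection{Proof of Lemma \ref{lem:source} (Properties of the source)}

In the Bernoulli case, (i) and (ii) are the standard bounds $\frac1{k+1}e^{-kD(a\|\theta)}\le\p(\alpha=a)\le e^{-kD(a\|\theta)}$, with $R_a$ uniform on the blocks of mean $a$.

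In the sub-Gaussian case, (i) follows from the one-sided Chernoff bound:
\[
\p(\alpha=a)\le\exp\Big(-\frac{k(|a-\theta|-1/k)_+^2}{2\sigma^2}\Big)\le e^{1/\sigma^2}e^{-kI(a,\theta)}.
\]
For (ii), recall that under $P_\theta^k$ the vector of residuals is independent of the sample mean, and its law does not depend on $\theta$. Let $R_a$ combine these residuals with an independent sample mean that is uniform on $[a,a+\frac1k]$. On that interval, the density of the sample mean under $P_\theta^k$ is at least $\sqrt{k/(2\pi\sigma^2)}\,e^{-kI(a,\theta)-3/(2\sigma^2)}$, while under $R_a$ it equals $k$. This proves (ii).

For (iii), assume that $\theta\le\theta'$, and take $m_0$ so large that $\rho=\frac7{(1-2\epsilon)m}\le\frac12$. Choose $\tilde\theta,\tilde\theta'\in\calA_m$ with
\[
\tilde\theta-(1-\rho)\theta\in\big[\tfrac1m,\tfrac2m\big],\qquad(1-\tilde\theta')-(1-\rho)(1-\theta')\in\big[\tfrac1m,\tfrac2m\big].
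\]
Then $\tilde\theta'-\tilde\theta\ge2\epsilon+\rho(1-2\epsilon)-\frac6m>2\epsilon$. Also, $\tilde\theta\ge(1-\rho)\theta+\frac1m$ and $1-\tilde\theta\ge(1-\rho)(1-\theta)+\frac1m$, and the same holds with primes. In particular, $(\tilde\theta,\tilde\theta')\in\calF_m$. With $H_2$ denoting the binary entropy, these inequalities give
\[
D(\tilde a\|\tilde\theta)\le D(a\|\tilde\theta)+H_2(\tfrac1m)+\tfrac{\log m}m\le D(a\|\theta)-\log(1-\rho)+H_2(\tfrac1m)+\tfrac{\log m}m,
\]
and likewise for $\theta'$. In the sub-Gaussian case, $I$ is Lipschitz on $[0,1]^2$ and each argument moves by $O(1/m)$.

\subsection{Proof of Lemma \ref{lem:cost} (Source cost of a pair)}

The claim is trivial for $t\ge2\epsilon$. For $t\in[0,2\epsilon]$, let $g(t)=I(\frac{1+t}2,\frac12+\epsilon)$, and assume that $\theta<\theta'$. The function $I$ is jointly convex, and $I(a,\theta)=I(1-a,1-\theta)$. Hence
\[
\tfrac12I(a,\theta)+\tfrac12I(a',\theta')\ge I\Big(\frac{1+a'-a}2,\frac{1+\theta'-\theta}2\Big)\ge g(t),
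\]
where the second step uses $a'-a\le t\le2\epsilon\le\theta'-\theta$.

We have $g(2\epsilon)=g'(2\epsilon)=0$. The second derivative $g''(v)$ equals $\frac1{1-v^2}$ or $\frac1{4\sigma^2}$, according to the class, and in both cases $vg''(v)=\frac d{dv}S_{v/2}$. Taylor's formula gives
\[
g(t)=\int_t^{2\epsilon}(v-t)g''(v)\,dv=\int_0^\epsilon\Big(1-\frac t{2r}\Big)_+dS_r .
\]
Finally, $g(t)/(2\epsilon-t)^2=\int_0^1u\,g''(t+u(2\epsilon-t))\,du$ is non-decreasing in $t$. Since $g(0)=S$, the second inequality follows.

\subsection{Proof of Lemma \ref{lem:test} (Weighted testing bound)}

Write $x(\vec z)=e^{-nA}P(\vec z|\vec w)$ and $y(\vec z)=e^{-nA'}P(\vec z|\vec w')$, and restrict all sums to their common support. Let $s$ maximize $f(s)=-\log\sum x^{1-s}y^s$ over $[0,1]$. Then $f(s)/n$ is the maximum in the statement, and $\sum\min\{x,y\}\le e^{-f(s)}$.

For the reverse bound, let $\vec Z$ follow the product distribution $e^{f(s)}x^{1-s}y^s$, and put $Y=\log\frac{x(\vec Z)}{y(\vec Z)}$. Then $\EE[Y]=f'(s)$ and ${\rm Var}[Y]=O(n)$, with a constant that depends only on the channel. The optimality of $s$ gives $sf'(s)\ge0$ and $(1-s)f'(s)\le0$. By Jensen's inequality,
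\[
\sum\min\{x,y\}=e^{-f(s)}\,\EE\big[e^{\min\{sY,-(1-s)Y\}}\big]\ge e^{-f(s)}\,\EE\big[e^{-|Y-f'(s)|}\big]\ge e^{-f(s)-O(\sqrt n)}.
\]

\begin{thebibliography}{11}
\bibitem{lys} Y.~H.~Ling, Z.~Yang, and J.~Scarlett, ``Statistical mean estimation with coded relayed observations,'' arXiv:2505.09098, 2025.
\bibitem{sgb} C.~E.~Shannon, R.~G.~Gallager, and E.~R.~Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels, I and II,'' \emph{Information and Control}, vol.~10, 1967.
\bibitem{jog} V.~Jog and P.-L.~Loh, ``Teaching and learning in uncertainty,'' \emph{IEEE Trans.~Inf.~Theory}, vol.~67, 2021.
\bibitem{hps} W.~Huleihel, Y.~Polyanskiy, and O.~Shayevitz, ``Relaying one bit across a tandem of binary-symmetric channels,'' in \emph{IEEE Int.~Symp.~Inf.~Theory}, 2019.
\bibitem{teachlearn} Y.~H.~Ling and J.~Scarlett, ``Optimal rates of teaching and learning under uncertainty,'' \emph{IEEE Trans.~Inf.~Theory}, vol.~67, 2021; arXiv:2104.06565.
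\bibitem{onebit} Y.~H.~Ling and J.~Scarlett, ``Optimal 1-bit error exponent for 2-hop relaying with binary-input channels,'' arXiv:2311.14251, 2023.
\bibitem{multibit} Y.~H.~Ling and J.~Scarlett, ``Multi-bit relaying over a tandem of channels,'' arXiv:2208.02003, 2022.
\bibitem{merhav} N.~Merhav, ``On optimum parameter modulation-estimation from a large deviations perspective,'' arXiv:1203.4358, 2012.
\bibitem{rr} A.~Rahimi and B.~Recht, ``Random features for large-scale kernel machines,'' in \emph{Adv.~Neural Inf.~Process.~Syst.}, 2007.
\bibitem{ccl} J.~Chen, D.~Cheng, and Y.~Liu, ``On Bochner's and Polya's characterizations of positive-definite kernels and the respective random feature maps,'' arXiv:1610.08861, 2016.
\bibitem{samal} R.~\v{S}\'amal, ``Cubical coloring -- fractional covering by cuts and semidefinite programming,'' arXiv:0911.2589, 2009.
\end{thebibliography}

\end{document}
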